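\documentclass[seceqn,secthm]{elsart}
\usepackage{amssymb}\usepackage{amsmath}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\slim}{\operatorname*{s-lim}}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}

\begin{document}
\begin{frontmatter}
\title{Singular Asymptotic Velocity and Non-Existence of Modified Wave Operators on Manifolds with Asymptotically Cylindrical Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study long-range scattering for the Laplacian on $\R^d\times\Omega$, where $\Omega$ is compact and the metric approaches the product metric as a symbol of order $-\mu$. For $\mu>1/2$ we prove existence and completeness of matrix Dollard wave operators. The exponent $1/2$ is sharp as soon as $\Omega$ has a multiple eigenvalue, and no other modifier extends the range. If $d\geq2$ and $\mu\leq 1/2$, then for a generic metric every scattering state in a multiple channel has a purely singular continuous distribution of asymptotic velocity, although the Laplacian has no singular continuous spectrum. The same holds for Schr\"odinger operators with matrix potentials and for the Maxwell system in anisotropic media. Thus H\"ormander's long-range theory does not extend to systems. If $d=1$ and $\mu<1/2$, then generically no unitary modifier yields a wave operator in a multiple channel, even for axial analytic ends.
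\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $\Omega$ be a closed connected Riemannian manifold. Endow $\R^d\times\Omega$ with a metric that differs from the product metric by $O(|x|^{-\mu})$, each derivative in $x\in\R^d$ improving the decay by one power. For $d=1$ we obtain a manifold with two asymptotically cylindrical ends, and for $d\geq2$ an asymptotically flat layer. Every eigenvalue of the Laplacian on $\Omega$ is a threshold and opens a channel. The central problem of scattering theory is to describe all states of the continuous spectrum at large times as suitably modified free waves in these channels.

For short-range perturbations of cylindrical ends this problem is solved in~\cite{Melrose,IKL,RT}. For slower convergence much is known about the spectrum. Mourre estimates are proved in~\cite{FH,RT}. On axial analytic ends, where the convergence may be arbitrarily slow, Kalvin~\cite{K1,K2} excluded singular continuous spectrum, proved exponential decay of non-threshold eigenfunctions, and showed that eigenvalues accumulate only at thresholds and from below. His results exhibit a close parallel with Schr\"odinger operators, and it is natural to ask whether the parallel continues into scattering theory.

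For a scalar potential that is a symbol of order $-\mu$, modified wave operators exist and are complete for \emph{every} $\mu>0$; see~\cite{Ho1,Ho2,IK,DG}, and~\cite{IS1,IS2} for recent versions, including expanding ends. At $\mu=1/2$ one only has to replace Dollard's phase~\cite{Dollard} by a solution of the Hamilton--Jacobi equation. H\"ormander's general theory~\cite[Chapter XXX]{Ho2} requires simple characteristics. A multiple threshold leads instead to a system, and multiple thresholds are common: on a surface with a cylindrical end all non-zero thresholds are double.

We show that for systems the exponent $1/2$ is a limit of the theory itself. Above it, Dollard's construction works with matrix phases. At and below it, for $d\geq2$ and a generic perturbation, the distribution of $x/t$ still converges, but in a multiple channel the limit is singular continuous for every state. Consequently there is no wave operator of any of the known types, not even on one non-zero vector. This occurs for the scalar Laplacian, for $-\Delta+V$ with a real symmetric $2\times2$ potential, and for light in a weakly birefringent medium. For $d=1$ we obtain a weaker obstruction, which is present already in Kalvin's analytic class.

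The closest counterexamples known to us are Yafaev's additional channels~\cite{Y1,Y2} and the examples in~\cite{DG}. They concern three-body systems, time-dependent potentials, or potentials violating the symbol estimates. Denisov~\cite{Den} found that rough angular dependence turns the WKB phase into an evolution on the sphere. Our perturbations satisfy all symbol estimates, and the effect comes from non-commutativity. A shell of radius $R$ and strength $R^{-1/2}$ gives different rapidly oscillating phases to different polarizations. A second shell deflects the components of another polarization basis by different angles of order $R^{-1/2}$, which is exactly the scale of these oscillations. The outgoing intensity acquires interference fringes of fixed contrast, and repetition at larger and larger radii makes it singular.

The last step follows the pattern of Riesz products, of Kakutani's theorem~\cite{Kak}, and of Pearson's sparse potentials~\cite{Pearson}. The use of Baire category to produce singular continuous measures goes back to Simon~\cite{Simon}. The positive results adapt the time-dependent method of~\cite{Sigal,DG} and rely on the minimal velocity estimate of~\cite{HSS}.

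Section~\ref{s2} introduces the operators, and Section~\ref{s3} states the results. In Section~\ref{s4} we construct the asymptotic momentum, and in Section~\ref{s5} the Dollard wave operators. Section~\ref{s6} describes the passage of a wave through two shells. Section~\ref{s7} estimates the resulting fringes. Sections~\ref{s8} and~\ref{s9} contain the category arguments for $d\geq2$ and for $d=1$.

\section{Asymptotically cylindrical ends and admissible operators}\label{s2}
Let $(\Omega,\mathfrak h)$ be a closed connected Riemannian manifold of dimension $n$; we allow a point. Equip $\mathcal M=\R^d\times\Omega$ with $\mathsf g_0=dx^2+\mathfrak h$. Put $\mathcal K=L^2(\Omega;\mathbb C^m)$, $\cH=L^2(\R^d;\mathcal K)$, $D=-i\nabla_x$, and
\[
H_0=|D|^2+\Delta_\Omega,\qquad \Delta_\Omega\geq0 .
\]
The distinct eigenvalues $\nu_1<\nu_2<\dots$ of $\Delta_\Omega$ in $\mathcal K$ are the \emph{thresholds}. We denote the eigenprojections by $P_j$, their ranks by $m_j$, and set $\omega_j(p)=|p|^2+\nu_j$. A threshold is \emph{multiple} if $m_j\geq2$. We write $\hat u(p)$ for the unitary Fourier transform in $x$, $|\cdot|$ for the norm in $\mathcal K$, and $\mathsf H^2$ for the Sobolev space on $\mathcal M$. The space $\mathcal S$ consists of the smooth functions on $\mathcal M$ that decay rapidly with all derivatives.

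A smooth tensor or matrix field $a$ on $\mathcal M$ belongs to $S^{-\mu}$ if all seminorms
\[
\sup_{\mathcal M}\,\langle x\rangle^{\mu+|\gamma|}|\partial_x^\gamma\nabla_\Omega^k a|
\]
are finite. Let $S_0^{-\mu}$ be the closure of the compactly supported fields in $S^{-\mu}$.

\begin{defn}
A symmetric second order differential operator $H=H_0+W$ is \emph{admissible of rate} $\mu>0$ if its principal symbol is uniformly positive definite and the coefficients of $W$ belong to $S^{-\mu}$.
\end{defn}
Such an operator is selfadjoint on $\mathsf H^2$. We write $W=\sum_{|\gamma|\leq2}W_\gamma(x)D^\gamma$, where the $W_\gamma(x)$ are differential operators on $\Omega$, and put $W(x,p)=\sum W_\gamma(x)p^\gamma$. We consider three families of admissible operators.
\begin{itemize}
\item[(L)] \emph{Laplacians.} Here $m=1$, $n\geq1$, and $\mathsf g$ is a metric with $\mathsf g-\mathsf g_0\in S^{-\mu}$. The operator $H=\varrho^{1/2}\Delta_{\mathsf g}\varrho^{-1/2}$, where $\varrho=\operatorname{dvol}_{\mathsf g}/\operatorname{dvol}_{\mathsf g_0}$, is unitarily equivalent to the Laplacian on $(\mathcal M,\mathsf g)$.
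\item[(S)] \emph{Schr\"odinger systems.} Here $\Omega$ is a point, $m\geq2$, and $H=|D|^2+V$ with a real symmetric matrix $V\in S^{-\mu}$.
\item[(M)] \emph{The Maxwell system.} Here $\Omega$ is a point, $d=m=3$, and $H=\curl\varepsilon^{-1}\curl-\nabla\operatorname{div}$. The matrix $\varepsilon$ is real and positive definite, and $\varepsilon^{-1}-I\in S^{-\mu}$. The divergence free fields reduce $H$, and the magnetic field solves $\partial_t^2u+Hu=0$.
\end{itemize}
In (S) and (M) the only threshold is $\nu_1=0$, and it is multiple.

For each family let $\mathcal X^\mu$ be the set of operators whose perturbation $\mathsf g-\mathsf g_0$, $V$, or $\varepsilon^{-1}-I$ lies in $S_0^{-\mu}$. We identify an operator with this perturbation. Then $\mathcal X^\mu$ is an open subset of a Fr\'echet space. A property is \emph{generic} if it holds on a countable intersection of open dense sets; by Baire's theorem such an intersection is dense.

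For $d=1$ and $\mu<1/2$ we also use analytic perturbations. Let
\[
\Sigma=\{z\in\mathbb C:|\Im z|<\ell(1+|\Re z|)\},\qquad \ell=\sqrt{1-2\mu}\,/100 .
\]
The space $\mathcal X^\mu_{an}$ consists of those elements of $\mathcal X^\mu$ whose perturbation $a$ extends holomorphically in $x$ to $\Sigma$ so that, for all $k$, the function $\langle z\rangle^{\mu}\|a(z)\|_{C^k(\Omega)}$ is bounded and tends to zero at infinity. The suprema of these functions define its topology. It is again an open subset of a Fr\'echet space, and it embeds continuously in $\mathcal X^\mu$ by the Cauchy inequalities. In case (L) both ends of such a manifold are axial analytic in the sense of~\cite{K2}.

\section{Summary of main results}\label{s3}
We write $\psi_t=e^{-itH}\psi$ and consider $t\to+\infty$. Let $\cH_{ac}$ be the absolutely continuous subspace of $H$. The first statement defines the asymptotic velocity $2p^+$ and the channels, for any rate of convergence.

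\begin{prop}\label{pplus}
An admissible operator $H$ has no singular continuous spectrum. On $\cH_{ac}$ there is a vector $p^+$ of commuting selfadjoint operators, commuting with $H$, such that for every continuous $F$ vanishing at infinity
\[
F(p^+)=\slim e^{itH}F(D)e^{-itH}=\slim e^{itH}F(x/2t)e^{-itH}.
\]
The space $\cH_{ac}$ is the orthogonal sum of the channels $\cH_j=\ker(H-\omega_j(p^+))$, and $e^{itH}P_je^{-itH}$ converges strongly on $\cH_{ac}$ to the projection onto $\cH_j$. The spectrum of $p^+$ on each $\cH_j$ is $\R^d$; in case {\rm(M)} this is also true on the divergence free part.
\end{prop}
Let $\mathsf m_\psi$ denote the spectral measure of $p^+$ for $\psi\in\cH_{ac}$. It is the weak limit of the distributions of $x/2t$, and also of the distributions $|\hat\psi_t(p)|^2dp$.

Let $V_j(x,p)$ be the Hermitian part of $P_jW(x,p)P_j$. Define unitary matrices on $\Ran P_j$ by
\begin{equation}\label{dollard}
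i\partial_tU_j(t,p)=\bigl(\omega_j(p)+V_j(2tp,p)\bigr)U_j(t,p),\qquad U_j(0,p)=I,
\end{equation}
and let $U(t)=\bigoplus_jU_j(t,D)$.

\begin{thm}\label{main}
\begin{itemize}
\item[1.] Let $H$ be admissible of rate $\mu>1/2$. Then $\mathcal W=\slim e^{itH}U(t)$ exists and maps $\cH$ unitarily onto $\cH_{ac}$. Moreover, $H\mathcal W=\mathcal WH_0$ and $F(p^+)\mathcal W=\mathcal WF(D)$. In particular, all measures $\mathsf m_\psi$ are absolutely continuous.
\item[2.] Let $d\geq2$ and $0<\mu\leq1/2$. In each of the families {\rm(L), (S), (M)} a generic $H\in\mathcal X^\mu$ has the following property. For every multiple threshold $\nu_j$ and every $\psi\in\cH_j$, divergence free in case {\rm(M)}, the measure $\mathsf m_\psi$ is purely singular continuous.
\item[3.] Let $d=1$ and $0<\mu<1/2$. In each of the families {\rm(L), (S)} a generic $H\in\mathcal X^\mu$, and also a generic $H\in\mathcal X^\mu_{an}$, has the following property. For every multiple threshold $\nu_j$ and every non-zero $\psi\in\cH_j$, the function $|\hat\psi_t|$ has no limit in $L^2(\R)$.
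\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Let $H$ have the property in assertion~2 or~3, and let $\nu_j$ be multiple. Let $M(t,p)$ be measurable matrices on $\Ran P_j$, uniformly bounded if $d\geq2$ and unitary if $d=1$. If $f=P_jf$, if $M(t,D)f$ tends weakly to zero, and if $e^{itH}M(t,D)f\to\psi$, then $\psi=0$.

If $d\geq2$, then every bounded operator $\mathcal W:P_j\cH\to\cH_j$ satisfying $F(p^+)\mathcal W=\mathcal WF(D)$ for all $F$ is zero. In case {\rm(M)} the vectors $M(t,D)f$ and the range of $\mathcal W$ are assumed divergence free.
\end{cor}
The first part excludes all Dollard and H\"ormander modifiers. The second applies to every construction that preserves the asymptotic momentum, in particular to those of Isozaki--Kitada type and to those in the position representation.

For example, assertion~3 applies to all non-zero thresholds on the surface $\R\times S^1$, and assertion~2 to all non-zero thresholds on $\R^2\times S^1$. In case (M) the measure $\mathsf m_\psi$ is also the limiting distribution of the wave vector for the Maxwell evolution itself, see Remark~\ref{maxwell}. For $d=1$ a singular $\mathsf m_\psi$ is impossible, because $|p^+|^2=H-\nu_j$ on $\cH_j$. We do not treat simple thresholds for $\mu\leq1/2$, nor the endpoint $\mu=1/2$ for $d=1$.

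\section{Propagation estimates and the asymptotic momentum}\label{s4}
In this section and the next one $H$ is admissible, and without loss of generality $\mu<1$. Let $A=(x\cdot D+D\cdot x)/2$, and let $\mathcal E$ be the set of all thresholds and eigenvalues of $H$. The letter $\chi$ denotes functions in $C_c^\infty(\R)$.

By elliptic regularity and the Helffer--Sj\"ostrand formula, $\chi(H)$ is smoothing in all polynomially weighted Sobolev spaces. In particular it preserves $\mathcal S$, and $\langle x\rangle^{-s}\chi(H)\langle A\rangle^s:\cH\to\mathsf H^2$ is bounded for $s\geq0$. The operator $\chi(H):\cH\to\mathsf H^2$ depends continuously on the coefficients of $W$ in $S^{-\mu}$. Since these coefficients decay, $\chi(H)-\chi(H_0)$ is compact.

\begin{lem}\label{mourre}
The set $\mathcal E$ is closed and countable, and $H$ has no singular continuous spectrum. Every $\lambda\notin\mathcal E$ has a neighbourhood containing no eigenvalue of any admissible operator whose coefficients are sufficiently close to those of $H$ in $S^{-\mu}$.
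\end{lem}
\begin{pf}
We have $i[H_0,A]=2|D|^2$, and the iterated commutators of $W$ with $A$ are second order operators with coefficients in $S^{-\mu}$. Hence the conjugate of $H$ by $e^{i\theta A}$ is a smooth function of $\theta$ with values in the bounded operators $\mathsf H^2\to\cH$. Modulo compact operators,
\[
\chi(H)i[H,A]\chi(H)=2|D|^2\chi(H_0)^2\geq\theta\chi(H_0)^2=\theta\chi(H)^2
\]
with $\theta>0$, if $\supp\chi$ contains no threshold. Mourre's theorem~\cite{Mourre,ABG} gives the first assertion. It also gives the strict estimate
\begin{equation}\label{strict}
\chi(H)i[H,A]\chi(H)\geq\theta\chi(H)^2,\qquad\theta>0,
\end{equation}
for $\chi$ supported near $\lambda\notin\mathcal E$. Take $\chi=1$ near $\lambda$. For nearby operators~\eqref{strict} holds up to an error of norm at most $\theta/2$, and the virial theorem excludes eigenvalues where $\chi=1$.
\qed\end{pf}

We use the following result~\cite[Theorem 1.1]{HSS}. Suppose that all iterated commutators with $A$ of smooth compactly supported functions of $H$ are bounded, and that the strict Mourre estimate with constant $\theta$ holds on an open interval containing $\supp\chi$. Then for $0<\vartheta<\theta$ and every $k$
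\begin{equation}\label{hss}
\|\one(A\leq a+\vartheta t)e^{-itH}\chi(H)\one(A\geq a)\|\leq C_k\langle t\rangle^{-k},\qquad t\geq0,
\end{equation}
uniformly in $a\in\R$. By a partition of unity,~\eqref{hss} holds with some $\vartheta>0$ whenever $\supp\chi\cap\mathcal E=\varnothing$. Let $\mathcal D$ be the span of the vectors $\chi(H)\phi$ with such $\chi$ and $\phi\in\mathcal S$. It is dense in $\cH_{ac}$. Put $Y=x-2tD$.

\begin{lem}\label{prop}
Let $\supp\chi\cap\mathcal E=\varnothing$, $s\geq0$, and $\psi\in\mathcal D$. Then for $t\geq0$
\begin{gather}
\|\langle x\rangle^{-s}e^{-itH}\chi(H)\one(A\geq a)\|_{\cH\to\mathsf H^2}\leq C\langle t\rangle^{-s},\qquad a\geq-\vartheta t/2,\label{out}\\
\|\langle x\rangle^{-s}\psi_t\|_{\mathsf H^2}\leq C\langle t\rangle^{-s},\qquad \|Y\psi_t\|\leq C\langle t\rangle^{1-\mu}.\label{dec}
\end{gather}
Moreover, $\|\one(A\leq a)\psi_t\|=O(t^{-\infty})$ for each fixed $a$.
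\end{lem}
\begin{pf}
Write $\chi=\chi_1\chi$. The norm in~\eqref{out} does not exceed a constant times $\|\langle A\rangle^{-s}e^{-itH}\chi(H)\one(A\geq a)\|$. Split this at $A=a+\vartheta t\geq\vartheta t/2$ and apply~\eqref{hss}. For $\phi\in\mathcal S$ we have $\|\one(A<-\vartheta t/2)\phi\|=O(t^{-\infty})$. This gives the first estimate in~\eqref{dec} and the last assertion. Finally,
\[
\frac{d}{dt}\,e^{itH}Y\psi_t=ie^{itH}\bigl([W,x]-2t[W,D]\bigr)\psi_t .
\]
The two commutators have coefficients in $S^{-\mu}$ and $S^{-1-\mu}$, so the right hand side is $O(\langle t\rangle^{-\mu})$.
\qed\end{pf}

\begin{lem}\label{taylor}
Let $a$ be a function on $\R^d$ with values in the bounded operators on $\mathcal K$, with all $|a|_k=\sup\|\nabla^ka\|$ finite. Then for $u\in\mathcal S$ and $t\geq 0$
\begin{align}
\|(a(x)-a(2tD))u\|&\leq C\bigl(|a|_1\|Yu\|+t|a|_2\|u\|\bigr),\label{t1}\\
\|(a(x)-a(2tD)-\nabla a(2tD)\cdot Y)u\|&\leq C\bigl(|a|_2\|Y^2u\|+t|a|_3\|Yu\|+t|a|_2\|u\|\bigr).\label{t2}
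\end{align}
Here $Y^2$ stands for all products of two components of $Y$.
\end{lem}
\begin{pf}
The components of $X_\theta=2tD+\theta Y$ commute. For $\theta>0$ this vector is conjugate to $\theta x$ by a unitary acting only in $x$, so $\|a(X_\theta)\|\leq|a|_0$. We have
\[
\frac d{d\theta}a(X_\theta)u=\nabla a(X_\theta)\cdot Yu+it(\nabla\cdot\nabla a)(X_\theta)u .
\]
For $a=e^{i\xi\cdot x}$ this is the Baker--Campbell--Hausdorff formula, and the general case follows by Fourier expansion and approximation. Integration over $[0,1]$ gives~\eqref{t1}. Applying the same identity to $\nabla a(X_\theta)\cdot Yu$ gives~\eqref{t2}.
\qed\end{pf}

We also need a consequence of integration by parts. Let $\hat u=e^{-it|p|^2}v$, where $v$ is supported in a fixed compact subset of $\{|p|\geq r\}$, $r>0$. If $\partial_p^\beta v=O(t^{(1-\epsilon)|\beta|})$ in $C^\infty(\Omega)$ for some $\epsilon>0$ and all $\beta$, then
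\begin{equation}\label{nonstat}
\|u\|_{\mathsf H^2(|x|\leq rt)}=O(t^{-\infty}).
\end{equation}

\begin{pf*}{PROOF of Proposition~\ref{pplus}.}
For $F\in C_c^\infty(\R^d)$ put $\|F\|_*=\int\langle q\rangle^3|\hat F(q)|\,dq$. The coefficients of $W$ change by $O(\langle q\rangle^3\langle x\rangle^{-1-\mu})$ under translation by $q$. Therefore
\[
\|[W,F(D)]u\|\leq C\|F\|_*\|\langle x\rangle^{-1-\mu}u\|_{\mathsf H^2}.
\]
By~\eqref{dec}, $e^{itH}F(D)\psi_t$ converges for $\psi\in\mathcal D$. By density the strong limit exists on $\cH_{ac}$ for all continuous $F$ vanishing at infinity. It commutes with $H$ and is a $*$-homomorphism in $F$. It is non-degenerate, since $\|D\psi_t\|$ is bounded for $\psi\in\mathcal D$. This defines $p^+$, and
\begin{equation}\label{rate}
\|e^{itH}F(D)\psi_t-F(p^+)\psi\|\leq C_\psi\|F\|_*\,t^{-\mu},\qquad\psi\in\mathcal D .
\end{equation}
The formula with $F(x/2t)$ follows from~\eqref{t1} and~\eqref{dec}.

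Since $\chi(H)-\chi(H_0)$ is compact, $F(p^+)\chi(H)=\slim e^{itH}F(D)\chi(H_0)e^{-itH}$ on $\cH_{ac}$. Hence the joint spectrum of $(p^+,H)$ lies in the union of the disjoint paraboloids $\{(p,\omega_j(p))\}$, and $\cH_{ac}=\bigoplus\cH_j$. If $\supp F\times\supp\chi$ meets only the $j$-th paraboloid, then $(1-P_j)F(D)\chi(H_0)=0$. The ranges of the corresponding operators $F(p^+)\chi(H)$ span a dense subspace of $\cH_j$. Thus $(1-P_j)\psi_t\to0$ for $\psi\in\cH_j$, which proves the assertion about $P_j$.

Now let $\supp\chi\cap\mathcal E=\varnothing$. Then
\[
(F(p^+)-F(D))\chi(H)=i\int_0^\infty e^{itH}[W,F(D)]e^{-itH}\chi(H)\,dt .
\]
The integrand is compact, so its product with $\one(A\geq a)$ tends to zero in norm as $a\to+\infty$. By~\eqref{out} dominated convergence applies. Consequently, for any bounded family $u_t$,
\begin{equation}\label{outgoing}
\one(A\leq a)u_t\to0\ \text{ for all }a\quad\Longrightarrow\quad(F(p^+)-F(D))\chi(H)u_t\to0 .
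\end{equation}
This applies to $u_t=e^{-itH_0}f$, because $e^{itH_0}Ae^{-itH_0}=A+2t|D|^2$. We obtain $\|F(p^+)\chi(H)u_t\|\to\|F(D)\chi(H_0)f\|$, where in case (M) we may take $f$ divergence free. Hence every point $(p,\omega_j(p))$ with $\omega_j(p)\notin\mathcal E$ is in the joint spectrum. Such $p$ are dense in $\R^d$.
\qed\end{pf*}

\begin{rem}\label{maxwell}
In case (M) we also have $F(p^+)=\slim e^{it\sqrt H}F(D)e^{-it\sqrt H}$ on $\cH_{ac}$. Indeed, let $\psi\in\mathcal D$, and let $\chi$ be supported in $(0,\infty)\setminus\mathcal E$ with $\chi(H)\psi=\psi$. Then $u_t=e^{-it\sqrt H}\psi=\int k_t(s)\psi_s\,ds$, where $k_t$ is a Fourier transform of $e^{-it\sqrt\lambda}\chi(\lambda)$. This kernel is uniformly bounded, and it is $O((t+|s|)^{-\infty})$ outside an interval $[ct,Ct]$ with $c>0$. By Lemma~\ref{prop} we have $\one(A\leq a)u_t\to0$, and~\eqref{outgoing} applies.
\end{rem}

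\section{Existence and completeness of the Dollard wave operators}\label{s5}
Put $G_j=(\Delta_\Omega-\nu_j)^{-1}(1-P_j)$.

\begin{thm}\label{complete}
Assertion~1 of Theorem~\ref{main} holds. If the coefficients of $W$ decay rapidly, then it also holds with $e^{-itH_0}$ in place of $U(t)$.
\end{thm}
\begin{pf}
Fix $j$ and a real $\eta\in C_c^\infty(\R^d\setminus0)$. For $t\geq1$ let $J(t)$ be the Fourier multiplier with symbol
\[
J(t,p)=\bigl(1-G_jW(2tp,p)\bigr)P_j\eta(p)=P_j\eta(p)+O(t^{-\mu}).
\]
The derivative of $e^{itH}J(t)U(t)$ is $ie^{itH}L(t)U(t)$, where
\[
L(t)=HJ-J\bigl(\omega_j(D)+V_j(2tD,D)\bigr)-i\partial_tJ .
\]
We have $(\Delta_\Omega-\nu_j)J=-(1-P_j)W(2tp,p)P_j\eta$ and $\partial_tJ=O(t^{-1-\mu})$. The symmetry of $W$ gives $P_jW(x,p)P_j-V_j(x,p)=O(\langle x\rangle^{-1-\mu})$. Hence $L(t)$ would be $O(t^{-2\mu})$ if $W$ were replaced in $H$ by the multiplier $W(2tp,p)$. Thus, in operator norm,
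\begin{equation}\label{L}
L(t)=\sum_\gamma\bigl(a_\gamma(x)-a_\gamma(2tD)\bigr)J_\gamma(t)+O(t^{-2\mu}).
\end{equation}
Here $a_\gamma=W_\gamma(1+\Delta_\Omega)^{-1}$, and the symbols of $J_\gamma=(1+\Delta_\Omega)D^\gamma J$ are bounded with all $p$-derivatives, uniformly in $t$.

Let $r=t^{1-\delta}$ with a small $\delta>0$. Use a smooth cutoff to write $a_\gamma=a'+a''$, where $a''$ is supported in $|x|\leq2r$ and $|a'|_k\leq Cr^{-\mu-k}$. For large $t$ we have $a''(2tp)=0$ on $\supp\eta$. Suppose that a bounded family $u_t\in\mathcal S$ satisfies
\begin{equation}\label{two}
\|Yu_t\|\leq Ct^{1-\mu},\qquad\|\one(|x|\leq2r)u_t\|=O(t^{-2}).
\end{equation}
Then $\|a''(x)u_t\|$ is integrable in $t$, and~\eqref{t1} gives
\[
\|(a'(x)-a'(2tD))u_t\|\leq C\bigl(r^{-1-\mu}t^{1-\mu}+tr^{-2-\mu}\bigr).
\]
Since $2\mu>1$, this is integrable for small $\delta$. The same holds for the adjoints of $a'$ and $a''$.

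Duhamel's formula for~\eqref{dollard} gives $\partial_p^\beta(e^{it\omega_j}U_j)=O(t^{(1-\mu)|\beta|})$ on $\supp\eta$. By~\eqref{nonstat}, the family $J_\gamma(t)U(t)f$ satisfies~\eqref{two} for $f\in\mathcal S$. Hence $\|L(t)U(t)f\|$ is integrable, and $e^{itH}U(t)P_j\eta(D)f$ converges. By density $\mathcal W$ exists and is isometric. By~\eqref{nonstat} we have $U(t)f\rightharpoonup0$, so the range of $\mathcal W$ is orthogonal to all eigenvectors and lies in $\cH_{ac}$.

For $\psi\in\mathcal D$ the family $\psi_t$ satisfies~\eqref{two} by~\eqref{dec}. Taking the adjoint of~\eqref{L}, we see that $\|L(t)^*\psi_t\|$ is integrable. Thus $U(t)^*P_j\eta(D)\psi_t$ converges. Choose $\chi$ vanishing near $\mathcal E$ with $\chi(H)\psi=\psi$. Then $\psi_t-\chi(H_0)\psi_t\to0$, and $\chi(H_0)$ is a finite sum of operators $P_j\eta(D)$. Therefore $U(t)^*\psi_t$ converges, and $\psi\in\Ran\mathcal W$.

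The intertwining relations hold because $U(t)$ commutes with $F(D)$ and $\chi(H_0)$, and $\chi(H)-\chi(H_0)$ is compact. If $W$ decays rapidly, then $e^{it\omega_j}U_j(t,p)$ converges for each $p\neq0$. This gives the last assertion.
\qed\end{pf}

\section{Passage of a wave through two shells}\label{s6}
From now on $H$ belongs to one of the three families. For a small real function $\tau(x)$ we define \emph{elementary perturbations} as follows.
\begin{itemize}
\item[(L)] Add $-\tau b\,\mathsf g_0$ to $\mathsf g$, where $b$ is a real function on $\Omega$ with $\Delta_\Omega b=\sigma b$.
\item[(S)] Add $\tau\,b\otimes b$ to $V$, where $b\in\R^m\setminus0$.
\item[(M)] Add $\tau\,b\otimes b$ to $\varepsilon^{-1}$, where $b\in\R^3\setminus0$.
\end{itemize}
For constant $\tau$ such a perturbation turns $H_0$ into $H_0+\tau B(D)+\tau^2C(D)+O(\tau^3)$, with $B(p)$ and $C(p)$ symmetric in $\mathcal K$. We have
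\begin{equation}\label{cQ}
P_jB(p)P_j=c(p)Q(p),
\end{equation}
where
\begin{itemize}
\item[(L)] $c=\omega_j(p)+(d+n-2)\sigma/4$ and $Q=P_jbP_j$;
\item[(S)] $c=1$ and $Q=b\otimes b$;
\item[(M)] $c=|p\times b|^2$ and $Q$ is the orthogonal projection onto $p\times b$.
\end{itemize}
For (L) this follows from the fact that the metric $e^{2\varphi}\mathsf g_0$ corresponds to $H=e^{-\varphi}(H_0-q)e^{-\varphi}$, where $q=e^{-k\varphi}H_0e^{k\varphi}$ and $k=(d+n-2)/2$. In all cases the eigenvalues $\alpha$ of $Q(p)$ are independent of $p$, and the eigenprojections $\Pi_\alpha(p)$ are smooth where $c\neq0$.

A \emph{block} consists of two indices $b_1,b_2$ and two real profiles $w_1\in C_c^\infty(1<|x|<2)$ and $w_2\in C_c^\infty(3<|x|<4)$. The objects in~\eqref{cQ} associated with $b_i$ carry the index $i$. For small $h>0$ put $R=h^{-2}$. Let $H_h$ be obtained from $H$ by the two elementary perturbations with $\tau=hw_i(x/R)$. Define
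\begin{align*}
\Phi_i(s,p)&=c_i(p)\int_0^sw_i(2s'p)\,ds',\\
\kappa(s,p)&=-c_2(p)\int_0^s(\nabla w_2)(2s'p)\,ds'\cdot\nabla_p\Phi_1(\infty,p).
\end{align*}

\begin{prop}\label{wkb}
Fix a block and a threshold $\nu_j$. For $0<s\leq\infty$ there are matrices on $\Ran P_j$, defined for $p\neq0$, $c_1(p)c_2(p)\neq0$, of the form
\begin{equation}\label{M}
M_h(s,p)=\mathcal U_h(s,p)\sum_\alpha e^{-i\alpha\Phi_1(s,p)/h}\,e^{i\alpha\kappa(s,p)Q_2(p)}\,T_\alpha(s,p)\Pi_{1,\alpha}(p),
\end{equation}
with the following properties. The matrix $\mathcal U_h$ is unitary. The matrix $T_\alpha$ is unitary on $\Ran\Pi_{1,\alpha}$, smooth in $p$, independent of $h$, $b_2$ and $w_2$, and scalar in case {\rm(M)}.

Let $H$ have a rapidly decaying perturbation, and let $\mathcal W$ and $\mathcal W_h$ be the ordinary wave operators for $H$ and $H_h$. Let $\psi\in\cH_{ac}(H)$ and $f=(\mathcal W^*\psi)\hat{\ }$. Then, in $L^2$ as $h\to0$,
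\begin{align}
P_j\bigl(e^{-isRH_h}\psi\bigr)\hat{\ }&=e^{-isR\omega_j}M_h(s,\cdot)P_jf+o(1),\qquad s<\infty,\label{fin}\\
P_j\bigl(\mathcal W_h^*\psi\bigr)\hat{\ }&=M_h(\infty,\cdot)P_jf+o(1).\label{inf}
\end{align}
The errors are uniform for profiles bounded in $C^\infty$ with supports in fixed compact subsets of the two annuli.
\end{prop}
\begin{pf}
The $x$-derivatives of $hw_i(x/R)$ are $O(h^3)$. Hence, as an operator $\mathsf H^2\to\cH$,
\begin{equation}\label{exp}
H_h=H+\sum_{i=1,2}\bigl(hw_i(x/R)B_i(D)+h^2w_i(x/R)^2C_i(D)\bigr)+O(h^3).
\end{equation}
The coefficients of $H_h-H$ vanish for $|x|\geq4R$.

\emph{One shell.} Drop the indices $i$ and $j$, and put $s=t/R$. For bounded $s$ consider
\begin{equation}\label{ansatz}
\hat u=e^{-it\omega(p)+i\Theta(s,p)/h}\,a(s,p),\qquad a=a_0+ha_1+h^2a_2 .
\end{equation}
Here $\Theta$ is smooth and real, and the amplitudes are smooth, $C^\infty(\Omega)$-valued, and compactly supported in $\{p\neq0,\ c\neq0\}$. On the Fourier side $Y=e^{-it|p|^2}i\nabla_p\,e^{it|p|^2}$. So $Y$ acts on $u$ as multiplication by $-h^{-1}\nabla_p\Theta$ up to $O(1)$, and $\|Y^2u\|=O(h^{-2})$. By~\eqref{t2}, the operator $w(x/R)$ acts on any state of the form~\eqref{ansatz} as multiplication by
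\[
w-h\nabla w\cdot\nabla_p\Theta,
\]
up to $O(h^2)$ in norm. Here and below $w$ and $\nabla w$ are evaluated at $2sp$. Apply $H_0+hw(x/R)B(D)+h^2w(x/R)^2C(D)-i\partial_t$ to $u$. Up to $O(h^3)$ we get a state~\eqref{ansatz} with amplitude
\begin{equation}\label{res}
(\Delta_\Omega-\nu)a+h(wB+\partial_s\Theta)a+h^2\bigl(w^2C-(\nabla w\cdot\nabla_p\Theta)B-i\partial_s\bigr)a_0 .
\end{equation}

Let $\alpha$ be an eigenvalue of $Q$. Take $a_0\in\Ran\Pi_\alpha$ and $\Theta=\Theta_0(p)-\alpha\Phi(s,p)$, so that $\partial_s\Theta=-\alpha cw$. The terms of order $1$ and $h$ in~\eqref{res} vanish if
\[
a_1=-wGBa_0+a_1',\qquad a_1'\in\Ran(P-\Pi_\alpha).
\]
Put $Z=P(C-BGB)P$; this matrix is Hermitian. The $P$-component of the term of order $h^2$ is
\[
wc(Q-\alpha)a_1'+w^2Za_0-\alpha c(\nabla w\cdot\nabla_p\Theta)a_0-i\partial_sa_0 .
\]
Its $(P-\Pi_\alpha)$-component vanishes for the smooth choice $a_1'=-wc^{-1}(Q-\alpha)^{-1}(P-\Pi_\alpha)Za_0$. Its $\Pi_\alpha$-component vanishes if
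\begin{equation}\label{transport}
a_0(s,p)=\exp\Bigl(i\alpha c\int_0^s(\nabla w)(2s'p)\,ds'\cdot\nabla_p\Theta_0\Bigr)\,T_\alpha(s,p)\,a_0(0,p),
\end{equation}
where
\[
i\partial_sT_\alpha=\bigl(\alpha^2c\,\nabla w\cdot\nabla_p\Phi+w^2\Pi_\alpha Z\Pi_\alpha\bigr)T_\alpha,\qquad T_\alpha(0,p)=I .
\]
The unitary matrix $T_\alpha$ does not depend on $\Theta_0$. In case (M) it is scalar, because $Z=0$. The $(1-P)$-component of the term of order $h^2$ is cancelled by a choice of $a_2\in\Ran(1-P)$. The residual is now $O(h^3)$. The correctors $a_1$ and $a_2$ vanish when $2sp\notin\supp w$.

\emph{Two shells.} Let $\hat g$ be smooth, with values in one space $\Ran P_j$ and compact support in $\{r\leq|p|\leq3r/2,\ c_1c_2\neq0\}$. For $s\leq1/r$ the point $2sp$ does not meet $\supp w_2$, and for $s\geq1/r$ it does not meet $\supp w_1$. In each of these ranges the inactive shell contributes $O(h^3)$, by the multiplication formula above.

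For $s\leq 1/r$ let $u$ be the sum over $\alpha$ of the above solutions for the first shell, with $\Theta_0=0$ and initial amplitudes $\Pi_{1,\alpha}\hat g$. At $s=1/r$ the correctors vanish. Split each summand by the projections $\Pi_{2,\beta}$, and continue it through the second shell with $\Theta_0=-\alpha\Phi_1(\infty,p)$. The scalar factor in~\eqref{transport} is then $e^{i\alpha\beta\kappa}$. Hence
\[
\hat u=e^{-it\omega_j}M_h(s,p)\hat g+O(h),
\]
with $M_h$ given by~\eqref{M} and $\mathcal U_h=\sum_\beta e^{-i\beta\Phi_2/h}T_{2,\beta}\Pi_{2,\beta}$.

For $s\leq1/(3r)$ we have $u=e^{-itH_0}g$. For $s\geq4/r$ we have $\hat u=e^{-it\omega_j}M_h(\infty,p)\hat g$ exactly, and we use this formula for all later times. For $s\geq1/(3r)$ we have $h^{-1}\leq Ct^{1/2}$, so~\eqref{nonstat} gives $\|Wu\|=O(t^{-\infty})$ uniformly in $h$. For $s\geq4/r$ we have $4R\leq rt$, and~\eqref{nonstat} also gives $\|(H_h-H)u\|=O(t^{-\infty})$. The residual $O(h^3)$ is integrated over a time $O(h^{-2})$. By Duhamel's formula, for fixed $t_0$,
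\begin{equation}\label{duh}
\sup_{t\geq t_0}\|e^{-i(t-t_0)H_h}e^{-it_0H_0}g-u(t)\|\leq\int_{t_0}^\infty\|We^{-itH_0}g\|\,dt+O(h).
\end{equation}
The same construction and estimate apply to finite sums of such $g$, taken from any channels. These sums are dense in $\cH$.

\emph{Conclusion.} Given $\epsilon>0$, choose such a sum with $\|g-\mathcal W^*\psi\|<\epsilon$. Choose $t_0$ so that the integral in~\eqref{duh} is less than $\epsilon$. Then $\|e^{-it_0H}\psi-e^{-it_0H_0}g\|\leq2\epsilon$. Also $e^{-it_0H_h}\psi\to e^{-it_0H}\psi$ as $h\to0$. Therefore
\[
\sup_{t\geq t_0}\|e^{-itH_h}\psi-u(t)\|\leq3\epsilon+o(1).
\]
Since $\|M_h\|\leq m_j^{1/2}$, this proves~\eqref{fin}. It also proves~\eqref{inf}, because $\mathcal W_h^*\psi$ is the weak limit of $e^{itH_0}e^{-itH_h}\psi$. Only finitely many derivatives of the profiles enter the estimates.
\qed\end{pf}

\section{Interference fringes}\label{s7}
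Fix a multiple threshold $\nu_j$. Let $E(p)=\Ran P_j$ in cases (L) and (S), and $E(p)=\{v\in\mathbb C^3:p\cdot v=0\}$ in case (M). Then $\dim E(p)\geq2$, and the matrices $T_\alpha\Pi_{1,\alpha}$ preserve $E(p)$.

\begin{lem}\label{irr}
There is a finite set $\mathfrak B$ of indices $b$ with the following property. For every $p\neq0$ and all non-zero $v,v'\in E(p)$ there is $b\in\mathfrak B$ with $\langle B(p)v,v'\rangle\neq0$.
\end{lem}
\begin{pf}
In case (L) the product $v\overline{v'}$ does not vanish identically, by unique continuation on the connected manifold $\Omega$. Hence $\int_\Omega b\,v\overline{v'}\neq0$ for some real eigenfunction $b$. It suffices to choose finitely many $b$ whose matrices $P_jbP_j$ span all such matrices. In cases (S) and (M) the expression $\langle B(p)v,v'\rangle$ is a product of two non-zero linear forms in $b$. A non-zero quadratic form cannot vanish on all vectors $e_k+e_l$, $k\leq l$, where $e_k$ is the standard basis.
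\qed\end{pf}

Fix non-zero, non-negative functions $\rho_1\in C_c^\infty(5/4,7/4)$ and $\rho_2\in C_c^\infty(13/4,15/4)$. Put $w_i^0(x)=\rho_i(|x|)x_1/|x|$. We call $p\neq0$ \emph{$s$-regular} if, for these profiles and all $b_1,b_2\in\mathfrak B$, we have $c_1(p)c_2(p)\kappa(s,p)\neq0$. The set of such points is open. At an $s$-regular point the first shell has been passed, so $\Phi_1(s,p)=\Phi_1(\infty,p)$ and $\nabla_p\Phi_1\neq0$.

\begin{lem}\label{regular}
If $d\geq2$, then almost every $p$ is $\infty$-regular. If $d=1$, then all but finitely many $p$ are $s$-regular for some $s=s(p)<\infty$.
\end{lem}
\begin{pf}
Direct integration gives
\[
\Phi_1(\infty,p)=\frac{c_1(p)\,p_1}{2|p|^2}\int\rho_1\,dr,\qquad
\int_0^\infty(\nabla w_2^0)(2sp)\,ds=\frac{1}{2|p|}\Bigl(e_1-\frac{p_1p}{|p|^2}\Bigr)\int\frac{\rho_2}{r}\,dr .
\]
For $d\geq2$ the function $\kappa(\infty,\cdot)$ is real analytic on the connected set $\R^d\setminus0$. On the hyperplane $p_1=0$ it is a non-zero multiple of $c_1c_2|p|^{-3}$, which does not vanish identically there. Hence its zeros form a null set.

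For $d=1$ the integral in the definition of $\kappa(s,p)$ equals $w_2^0(2sp)/2p$, which is non-zero for a suitable $s$. The derivative of $c_1(p)/p$ has at most two zeros.
\qed\end{pf}

The next lemma is the source of both negative results. A block preserves the $L^2$-norm of the outgoing amplitude, but it can be chosen to reduce the $L^1$-norm by a fixed factor.

\begin{lem}\label{contract}
Let $K$ be a compact set of $s$-regular points, and let $\epsilon>0$. There is $\theta<1$ with the following property. For every $f\in L^2(K)$ with $f(p)\in E(p)$ there is a block with $b_1,b_2\in\mathfrak B$, $w_1=\epsilon w_1^0$ and $w_2=\epsilon'w_2^0$, $0<\epsilon'\leq\epsilon$, such that
\[
\limsup_{h\to0}\int_K|M_h(s,p)f(p)|\,dp\leq\theta\int_K|f(p)|\,dp .
\]
\end{lem}
\begin{pf}
Consider any block of this form. Let $v\in E(p)$ be a unit vector, and put $v_\alpha=T_\alpha\Pi_{1,\alpha}v$. These vectors are mutually orthogonal. By~\eqref{M},
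\[
X:=|M_hv|^2=1+\sum_{\delta\neq0}e^{-i\delta\Phi_1/h}\,n_\delta(p,v),\qquad
n_\delta=\sum_{\alpha-\alpha'=\delta}\langle e^{i\delta\kappa Q_2}v_\alpha,v_{\alpha'}\rangle .
\]
Since $0\leq X\leq m_j$, we have
\[
\sqrt X=1+\frac{X-1}{2}-\frac{(X-1)^2}{2(\sqrt X+1)^2}\leq1+\frac{X-1}2-\frac{(X-1)^2}{8m_j}.
\]
The gradient of $\Phi_1$ does not vanish near $K$. Hence $\int_Ke^{-i\delta\Phi_1/h}g\,dp\to0$ for $\delta\neq0$ and $g\in L^1(K)$, by integration by parts and density. The non-oscillating part of $(X-1)^2$ is $\varsigma(p,v)=\sum_{\delta\neq0}|n_\delta|^2$. Consequently,
\begin{equation}\label{gain}
\limsup_{h\to0}\int_K|M_hf|\,dp\leq\int_K\Bigl(1-\frac{\varsigma(p,f/|f|)}{8m_j}\Bigr)|f|\,dp .
\end{equation}

We claim that for each pair $(p,v)$ some block has $\varsigma(p,v)>0$. Apply Lemma~\ref{irr} to $v$ and a non-zero vector of $E(p)$ orthogonal to $v$. This gives $b_1$ such that $v$ is not an eigenvector of $Q_1(p)$. Let $\alpha>\alpha'$ be the largest and the smallest eigenvalue whose components of $v$ are non-zero, and put $\delta=\alpha-\alpha'$. Only one term contributes to $n_\delta$. By Lemma~\ref{irr} we can choose $b_2$ with $\langle Q_2v_\alpha,v_{\alpha'}\rangle\neq0$. The vectors $v_\alpha$ and $v_{\alpha'}$ do not depend on $\epsilon'$, while $\kappa$ is a non-zero multiple of $\epsilon'$. Thus
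\[
n_\delta=i\delta\kappa\langle Q_2v_\alpha,v_{\alpha'}\rangle+O(\kappa^2)\neq0
\]
for small $\epsilon'$, which proves the claim.

The pairs $(p,v)$ with $p\in K$ form a compact set, and each $\varsigma$ is continuous. So there are finitely many blocks, say $k$, for which the sum of the functions $\varsigma$ is bounded below by some $\varsigma_0>0$. Average~\eqref{gain} over these blocks. One of them satisfies the assertion with $\theta=1-\varsigma_0/(8m_jk)$.
\qed\end{pf}

\section{Generic singularity of the asymptotic momentum}\label{s8}
Let $I$ be an open interval with rational endpoints that contains no threshold. Let $\mathcal U_I$ be the interior, in the space under consideration, of the set of operators without eigenvalues in $I$. By Lemma~\ref{mourre}, for every $H$ and every $\lambda\notin\mathcal E$ there are arbitrarily short intervals $I\ni\lambda$ with $H\in\mathcal U_I$. In case (M) all vectors in this section are divergence free.

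We use the following countable set of \emph{data}:
\begin{itemize}
\item a multiple threshold $\nu_j$, and an interval $I$ as above that is shorter than the distance from $\nu_j$ to the other thresholds;
\item a closed ball $K$ with rational centre and radius, such that $\omega_j(K)\subset I$ and all points of $K$ are $s$-regular for one value of $s$ (with $s=\infty$ if $d\geq2$ and $s<\infty$ if $d=1$);
\item a vector $\phi$ from a fixed countable $L^2$-dense subset of $\mathcal S$, and an integer $N\geq3$.
\end{itemize}
For each $j,I,K$ fix $\chi\in C_c^\infty(I)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\omega_j(K)$. Suppose that for all data we have a set $\mathcal O\subset\mathcal U_I$ that is open and dense in $\mathcal U_I$. The boundary of $\mathcal U_I$ is nowhere dense. Hence a generic $H$ satisfies
\begin{equation}\label{baire}
H\in\mathcal U_I\ \Longrightarrow\ H\in\mathcal O\qquad\text{for all data.}
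\end{equation}
By Lemmas~\ref{mourre} and~\ref{regular}, for each $H$ and each multiple threshold the balls $K$ belonging to data with $H\in\mathcal U_I$ cover almost all of $\R^d$.

\begin{thm}\label{singular}
Assertion~2 of Theorem~\ref{main} holds.
\end{thm}
\begin{pf}
Fix $F\in C_c^\infty(\R^d)$ with $0\leq F\leq1$ and $F=1$ on the unit ball. For $t\geq3$ put $\delta=1/\log t$ and
\[
\Lambda_t(u)=\delta^{-d/2}\int_K\|F((D-q)/\delta)u\|\,dq .
\]
This is a seminorm, and $\Lambda_t(u)\leq|K|^{1/2}\|F\|_{L^2}\|u\|$ by the Cauchy--Schwarz inequality. Let
\[
\mathcal O=\{H\in\mathcal U_I:\ \Lambda_t(e^{-itH}\chi(H)\phi)<1/N\text{ for some }t>N\}.
\]
This set is open, since $e^{-itH}\chi(H)$ depends continuously on $H$.

\emph{Density.} Let $\mathcal V\subset\mathcal U_I$ be open and non-empty. Take $H\in\mathcal V$ with a compactly supported perturbation. Since $hR^\mu\leq1$, each $S^{-\mu}$-seminorm of a block from Lemma~\ref{contract} is $O(\epsilon)$, uniformly in $h\leq 1$. The seminorms are suprema, so the same bound holds for any finite sum of such blocks with disjoint supports. Fix $\epsilon$ so small that adding any such sum to $H$ does not leave $\mathcal V$. Let $\theta$ correspond to $K$ and $\epsilon$.

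For $H'\in\mathcal V$ with a compactly supported perturbation and wave operator $\mathcal W'$, put $f_{H'}=(\mathcal W'^*\chi(H')\phi)\hat{\ }$. The vector $\chi(H')\phi$ lies in $\cH_{ac}(H')$, because $I$ contains no eigenvalue of $H'$. By the intertwining relation and the choice of $I$, we have $f_{H'}(p)\in E(p)$ for $p\in K$. Add to $H'$ the block given by Lemma~\ref{contract} for $f_{H'}$. As $h\to0$ its support leaves every compact set, and $\chi(H'_h)\phi\to\chi(H')\phi$. If $f_{H'}\neq0$ on $K$, then~\eqref{inf} shows that for small $h$
\[
\int_K|f_{H'_h}|\,dp\leq\frac{1+\theta}{2}\int_K|f_{H'}|\,dp .
\]
The number $\theta$ does not depend on $H'$. Starting from $H$, after finitely many steps we obtain $H'\in\mathcal V$ with $\|F\|_{L^2}\int_K|f_{H'}|\,dp<1/N$.

For this operator $e^{-itH'}\chi(H')\phi$ is asymptotic in norm to a free wave with Fourier transform $e^{-itH_0}f_{H'}$. On this free wave $\Lambda_t$ is the integral over $K$ of the square root of a mollification of $|f_{H'}|^2$. Hence
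\[
\Lambda_t\bigl(e^{-itH'}\chi(H')\phi\bigr)\to\|F\|_{L^2}\int_K|f_{H'}|\,dp,
\]
and $H'\in\mathcal O$.

\emph{Singularity.} Let $H$ satisfy~\eqref{baire}, and take data with $H\in\mathcal U_I$. Then $\psi=\chi(H)\phi$ belongs to $\mathcal D$, and $\Lambda_t(\psi_t)\to0$ along a sequence $t\to\infty$. We have $\|F((\cdot-q)/\delta)\|_*\leq C\delta^{-3}$. So~\eqref{rate} gives, uniformly in $q$,
\[
\delta^{-d/2}\|F((D-q)/\delta)\psi_t\|\geq\Bigl(\delta^{-d}\,\mathsf m_\psi\{|p-q|\leq\delta\}\Bigr)^{1/2}-C\delta^{-3-d/2}t^{-\mu}.
\]
The last term tends to zero. By Lebesgue's differentiation theorem and Fatou's lemma, the absolutely continuous part of $\mathsf m_\psi$ vanishes on $K$.

The measure $\mathsf m_\psi$ depends continuously on $\psi$ in total variation. Therefore the same conclusion holds for $\chi(H)\phi$ with any $\phi\in L^2$. For $\psi\in\cH_j$ we have $\mathsf m_{\chi(H)\psi}=\chi(\omega_j)^2\mathsf m_\psi$, which equals $\mathsf m_\psi$ on $K$. The balls $K$ cover almost all of $\R^d$, so $\mathsf m_\psi$ is singular. It has no atoms, because $\omega_j(p^+)=H$ on $\cH_j\subset\cH_{ac}$.
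\qed\end{pf}

\section{Cylindrical ends and axial analytic metrics}\label{s9}
For $d=1$ we have $\kappa(\infty,p)=0$, so the fringes disappear behind the second shell. They are present while the wave is inside it.

\begin{thm}\label{oned}
Assertion~3 of Theorem~\ref{main} holds.
\end{thm}
\begin{pf}
Take data as in Section~\ref{s8}, and let $\theta$ be given by Lemma~\ref{contract} for $K$, $s$ and $\epsilon=1$. Put
\[
\mathcal I_t(H,\phi)=\int_K\bigl|P_j(e^{-itH}\chi(H)\phi)\hat{\ }(p)\bigr|\,dp .
\]
Let $\mathcal O$ be the open set of those $H\in\mathcal U_I$ for which
\begin{equation}\label{osc}
\mathcal I_{t'}(H,\phi)<\theta\,\mathcal I_t(H,\phi)+1/N\qquad\text{for some }t,t'>N .
\end{equation}

\emph{Density in $\mathcal X^\mu$.} Let $H\in\mathcal U_I$ have a rapidly decaying perturbation, and put $f=P_j(\mathcal W^*\chi(H)\phi)\hat{\ }$. Fix $t>N$ so large that $\mathcal I_t(H,\phi)$ differs from $\int_K|f|\,dp$ by less than $1/(2N)$. Add the block given by Lemma~\ref{contract}, and take $t'=sR$. Since $\mu<1/2$, we have $hR^\mu\to0$, and so $H_h\to H$ in $\mathcal X^\mu$. Then $\mathcal I_t(H_h,\phi)\to\mathcal I_t(H,\phi)$, while~\eqref{fin} gives
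\[
\limsup_{h\to0}\mathcal I_{sR}(H_h,\phi)\leq\theta\int_K|f|\,dp .
\]
Thus $H_h\in\mathcal O$ for small $h$.

\emph{Density in $\mathcal X^\mu_{an}$.} Rapidly decaying perturbations are dense in this space: multiply by $e^{-\epsilon z^2}$, which is bounded on $\Sigma$ uniformly in $\epsilon\leq1$, and let $\epsilon\to0$. We repeat the preceding argument with each profile $w$ replaced by the entire function
\[
w^h(z)=\sqrt{\lambda/\pi}\int e^{-\lambda(z-\xi)^2}w(\xi)\,d\xi,\qquad\lambda=100\log(1/h).
\]
For $z\in\Sigma$ and $|\xi|\leq4$ we have $\Re(z-\xi)^2\geq\frac12(\Re z-\xi)^2-50\ell^2$. Also $z/R\in\Sigma$. Hence
\[
\sup_{z\in\Sigma}\,\langle z\rangle^\mu|hw^h(z/R)|\leq C\lambda^{1/2}h^{1-2\mu-5000\ell^2}=C\lambda^{1/2}h^{(1-2\mu)/2}\to0 .
\]
So the analytic block tends to zero in $\mathcal X^\mu_{an}$.

On the real axis $w^h\to w$ in $C^\infty$. At distance at least $1/5$ from $\supp w$, every derivative of $w^h$ is $O(\lambda^{1/2}e^{-\lambda/25})=O(h^3)$. Cut $w_i^h$ off by a fixed function that is compactly supported in the $i$-th annulus and equals one on the $1/5$-neighbourhood of $\supp w_i$. This changes the operator by $O(h^4)$ from $\mathsf H^2$ to $\cH$. It therefore changes the evolution of $\chi(H)\phi$ up to time $sR$ by $O(h^2)$.

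Proposition~\ref{wkb} applies uniformly to the cut-off profiles. The corresponding $\Phi_1$, $\kappa$ and $T_\alpha$ converge in $C^\infty$ near $K$ to those of $w_1,w_2$. The integration by parts leading to~\eqref{gain} is thus uniform, and~\eqref{gain} holds with the same right hand side. Hence $H_h\in\mathcal O$ for small $h$, as before.

\emph{Conclusion.} Let $H$ satisfy~\eqref{baire}. Suppose that $\psi\in\cH_j$ and $|\hat\psi_t|\to\mathsf f$ in $L^2(\R)$. By Proposition~\ref{pplus} also $|P_j\hat\psi_t|\to\mathsf f$. Take data with $H\in\mathcal U_I$. Since $(\chi(H)-\chi(H_0))\psi_t\to0$, we have $\mathcal I_t(H,\psi)\to\int_K\mathsf f\,dp$. Moreover,
\[
|\mathcal I_t(H,\psi)-\mathcal I_t(H,\phi)|\leq|K|^{1/2}\|\psi-\phi\|
\]
for all $t$. Let $N\to\infty$ in~\eqref{osc}, and then let $\phi\to\psi$. We get $\int_K\mathsf f\,dp\leq\theta\int_K\mathsf f\,dp$, so $\mathsf f=0$ on $K$. Therefore $\mathsf f=0$ almost everywhere, and $\|\psi\|=\|\mathsf f\|=0$.
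\qed\end{pf}

\begin{pf*}{PROOF of Theorem~\ref{main} and Corollary~\ref{cor}.}
The theorem is the combination of Theorems~\ref{complete},~\ref{singular} and~\ref{oned}.

In the first part of the corollary, $\psi_t-M(t,D)f\to0$. Hence $\psi_t\rightharpoonup0$ and $(1-P_j)\psi_t\to0$, so $\psi\in\cH_j$ by Proposition~\ref{pplus}. If $d\geq2$, then $\mathsf m_\psi\leq\sup\|M\|^2\,|\hat f|^2dp$, and assertion~2 gives $\psi=0$. If $d=1$, then $|\hat\psi_t|\to|\hat f|$ in $L^2(\R)$, and assertion~3 gives $\psi=0$. In the second part, the intertwining relation implies $\mathsf m_{\mathcal Wf}\leq\|\mathcal W\|^2|\hat f|^2dp$. By assertion~2, $\mathcal Wf=0$.
\qed\end{pf*}

\end{document}
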